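# An elementary proof of the coverage theorem for the iterated smoothed bootstrap-t interval for a quantile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Lee (2005) bounded the coverage error of the iterated smoothed bootstrap-$t$ interval for a quantile, obtaining $O(n^{-58/57})$ for suitable bandwidths. We replace their Edgeworth expansions by one Taylor expansion of a conditional likelihood, used at each level of the bootstrap. The proof covers their whole range of bandwidths. It also shows that the theorem needs a correction. Under the printed hypothesis of four derivatives, the coverage contains an extra deterministic term. Six derivatives make this term negligible, and five do not.

## 1. The result

### Setting

Fix $q,\alpha\in(0,1)$. For a distribution function $G$, write $g$ for its density and $\theta(G)=G^{-1}(q)$. Let $X_1,\dots,X_n$ be a sample from $F$, with empirical distribution $F_n$. Put $\theta=\theta(F)$, $r=\lceil nq\rceil$ and $M=X_{(r)}$.

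The kernels $h,k$ are symmetric probability densities with unit variance that vanish outside $[-a,a]$. We assume that $h$ is bounded and that $k$ has four bounded derivatives on $\mathbb R$. These conditions follow from (A1)–(A3) and (B1)–(B3) of Ho and Lee [1]. (The endpoint derivatives in (A2) are read as two-sided, as the proof in [1] requires.) As in [1], the bandwidths are
$$\beta\propto n^{-\Delta_\beta},\quad \eta\propto n^{-\Delta_\eta},\quad \xi\propto n^{-\Delta_\xi},\qquad 0<\Delta_\beta<\tfrac17,\quad 0<\Delta_\eta<\tfrac15<\Delta_\xi<1 .$$

Write $k_b=b^{-1}k(\cdot/b)$, $G_b=G*k_b$, $\hat F_b=F_n*k_b$ and $m=n\xi$. Define
$$S=\frac1m\sum_i h\Big(\frac{M-X_i}{\xi}\Big),\qquad T=\sqrt n\,(M-\theta)S,\qquad K_F(t)=P_F(T\le t),$$
$$U=K_{\hat F_\eta}(T),\qquad L_F(u)=P_F(U\le u),\qquad \hat u=L_{\hat F_\beta}^{-1}(\alpha).$$
The iterated smoothed bootstrap-$t$ interval, called $I_{4,\alpha}$ in [1], is
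$$I=\big(-\infty,\ M-n^{-1/2}S^{-1}K_{\hat F_\eta}^{-1}(\hat u)\big].$$
When $S>0$, the events $\{\theta\in I\}$, $\{U\ge\hat u\}$ and $\{L_{\hat F_\beta}(U)\ge\alpha\}$ coincide. By (4) below, $P(S=0)$ is smaller than every power of $n$.

The class $\mathcal F_j$ consists of those $F$ for which $F^{-1}$ is $C^j$ on a fixed neighbourhood of $q$, with a fixed bound on its derivatives and a fixed positive lower bound on $(F^{-1})'(q)$.

Put $\sigma_j(b)=(nb^{2j+1})^{-1/2}$, $\sigma_j=\sigma_j(\eta)$ and $s_j=\sigma_j(\beta)$. The main theorem of [1], Theorem 4, asserts that $P(\theta\in I)=1-\alpha+O(R)$ for $F\in\mathcal F_4$, where
$$\begin{aligned}R={}&\Big(\frac1{n\eta}+\frac1{m\sqrt n}\Big)(\beta^2+s_1)+\Big(\frac{\eta^2}m+\frac1n\Big)(\beta^2+s_2)+\frac{\eta^2}{\sqrt n}(\beta^2+s_3)\\&+m^{-5/2}+n\xi^5+\xi^{5/2}+\Big(\frac1m+\frac1{\sqrt n}\Big)\Big(\eta^4+\sqrt{\frac\eta n}\Big)+\Big(\frac1n+\xi^2\Big)\sigma_2\\&+\Big(\frac1{n\eta}+\frac{\eta^2}{\sqrt n}\Big)\big(m^{-1/2}+\xi^{1/2}\big)+\eta^2m^{-3/2}.\end{aligned}$$
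For $\Delta_\beta=2/19$, $\Delta_\eta=11/57$ and $1/2\le\Delta_\xi\le11/19$, this gives $R=O(n^{-58/57})$.

### What we prove

Let $B$ be the distribution function of $\sqrt n(V-q)$, where $V\sim\mathrm{Beta}(r,n+1-r)$. Put $\tau=B^{-1}(\alpha)$ and
$$\mathcal E(F)=K_F(\tau)-K_{F_\eta}(\tau)-K_{F_\beta}(\tau)+K_{(F_\beta)_\eta}(\tau).$$

**Theorem.**

**(a)** Uniformly in $F\in\mathcal F_4$, $\ P(\theta\in I)=1-\alpha-\mathcal E(F)+O(R)$.

**(b)** Uniformly in $F\in\mathcal F_6$, $\ P(\theta\in I)=1-\alpha+O(R)$.

**(c)** Part (b) is false for $\mathcal F_4$ and for $\mathcal F_5$. Let $\alpha\ne\frac12$ and $(\beta,\eta,\xi)=(n^{-2/19},n^{-11/57},n^{-1/2})$. Let $F(x)=q+x+|x|^\nu$ near $0$, where $5\le\nu<21/4$. Then, for some $C>0$,
$$P(\theta\in I)-(1-\alpha)\sim Cn^{-(53+12\nu)/114}.$$

For $\nu=5$ this $F$ lies in $\mathcal F_4$, and the error has exact order $n^{-113/114}$. For $\nu>5$ it lies in $\mathcal F_5$, and the error is still not $O(n^{-58/57})$.

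So the theorem is false as printed. Its proof applies an $O(\beta^2)$ bias bound, (A.5) of [1], to $f'''$. That bound uses five derivatives of $f$, and $\mathcal F_4$ supplies three. Part (a) is the correct statement under the printed hypotheses. Part (b) is the full printed conclusion, in the largest class $\mathcal F_j$ where it holds. We do not treat the percentile intervals also studied in [1].

### Earlier work and the new argument

Falk and Janas [2] expanded the distribution of the Studentized quantile. Janas [3] obtained coverage error $o(n^{-2/3})$ for a single smoothed bootstrap-$t$ with second-order kernels, which [1] sharpened to $O(n^{-5/6})$. Faster rates are known for a different procedure, interpolation of order statistics [4, 5]. I know of no proof of the iterated result other than the one in [1].

That proof starts from an Edgeworth expansion of $M$. It derives conditional Edgeworth expansions of $S$ and of a perturbation of $S$, and integrates them term by term. It introduces 46 coefficient functions, leaves two steps as "lengthy algebra", and ends with an appeal to the delta method.

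Our proof uses no Edgeworth theorem, no characteristic function and no lemma of [1–3]. It rests on one observation. Up to a small error, every random critical value depends only on the offsets $X_i-M$ of the observations near $M$, and the law of these offsets barely depends on $M$. We can therefore integrate over $M$ first, using its smooth density (Lemma 2). After that, only moments of kernel sums are needed. This also removes the piecewise monotonicity condition (B2) on $h$.

Prepivoting is due to Beran [6], and the view of bootstrap iteration as repeated bias correction to Hall and Martin [7]. Conditioning on an order statistic is classical [8] and is also used in [1]. Separating location from configuration goes back to Fisher [9].

## 2. Conventions and moment bounds

Write $x\lesssim y$ for $x=O(y)$, and $x\ll y$ if $x=O(n^{-c}y)$ for some $c>0$. Put
$$\epsilon=m^{-1}+n^{-1/2}+\xi^2,\qquad \omega=\xi+n^{-1/2}.$$
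Our remainders after one and two bootstraps will be
$$\rho=m^{-5/2}+\frac1{n\eta\sqrt m}+\epsilon^2\eta+\epsilon\sqrt{\frac\eta n}+\omega^2\sigma_2+\frac{\omega^3}\eta,$$
$$\rho'=\rho+\epsilon\eta^4+\Big(\frac1{n\eta}+\frac\epsilon{\sqrt n}\Big)\beta^2+(\epsilon\eta^2+\omega^2)s_2+\frac{\eta^2s_3}{\sqrt n}.$$
The bandwidth conditions give
$$\omega^2\lesssim\epsilon\lesssim m^{-1/2},\quad \epsilon\omega\lesssim n^{-1/2},\quad \omega\ll\eta,\quad \sigma_j\ll\eta^{2-j},\quad s_j\ll\beta^{3-j},\quad \rho'\ll\epsilon. \tag{1}$$

**Smoothness.** Up to a change of constants, $F\in\mathcal F_j$ means that, on a fixed neighbourhood of $\theta$, $F$ is $C^j$ with bounded derivatives and $f$ is bounded below. Let $\mathcal G$ consist of those $F\in\mathcal F_3$ that also satisfy $|f'''|\le C/\eta$ there. All our estimates are uniform over the class in question, so they apply to random members of it.

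Put $J_j(G)=g^{(j)}(\theta(G))$ and $J(G)=(J_0,J_1,J_2)(G)$, and write $J=J(F)$. For $G\in\mathcal F_4$, Taylor's formula and the symmetry of $k$ show that
$$\text{passing from $G$ to $G_b$ changes $\theta,J_0,J_1$ by $O(b^2)$ and $J_2$ by $O(b)$.}\tag{2}$$

Call a smooth function *tame* if it may depend on $n$ but not on $F$, and it and each of its derivatives are bounded on compact sets, uniformly for large $n$. The variable $J_0$ always ranges over $(0,\infty)$.

By Stirling's formula, $B'(t)\propto(q+t/\sqrt n)^{r-1}(1-q-t/\sqrt n)^{n-r}$ converges locally uniformly, with all derivatives, to the $N(0,q(1-q))$ density. Thus $B$ is tame, $B'$ is bounded below on compact sets, and $\tau$ converges.

**Conditioning.** The variable $Z=\sqrt n(M-\theta)$ has distribution function
$$\Gamma(y)=B(\zeta(y)),\qquad \zeta(y)=\sqrt n\{F(\theta+y/\sqrt n)-q\},$$
and density $\gamma=\Gamma'$. Let $P_y$ denote probability given $Z=y$, that is, given $M=x:=\theta+y/\sqrt n$. Under $P_y$ the other observations form two independent samples [8]. One has size $r-1$ and comes from $F$ restricted to the left of $x$. The other has size $n-r$ and comes from $F$ restricted to the right. Hence
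$$E_y\!\int\!\varphi\,dF_n=\int\!\varphi\lambda\,dF+\frac{\varphi(x)}n,$$
where $\lambda$ equals $\lambda_-=\frac{r-1}{nF(x)}$ to the left of $x$ and $\lambda_+=\frac{n-r}{n(1-F(x))}$ to the right. For $|y|\le\log n$ we have $\lambda_\pm=1+O((1+|y|)/\sqrt n)$.

An event is *negligible* if its $P_y$-probability is $O(n^{-p})$ for every $p$, uniformly in $|y|\le\log n$. Its unconditional probability is then also $O(n^{-p})$, since Hoeffding's inequality gives $P(|Z|>\log n)\le 2e^{-c\log^2n}$.

For $v$ bounded below by a power of $n$, write $Y=O_*(v)$ if, after $Y$ is set to zero on a negligible event,
$$\sup_{|y|\le\log n}\|Y\|_{L^p(P_y)}=O(v)\quad\text{for every }p<\infty.$$
Such bounds multiply, by Hölder's inequality. By Markov's inequality, for each $\kappa>0$ we have $|Y|\le n^\kappa v$ off a negligible event. Before taking expectations, we set $Y=0$ wherever it is undefined or exceeds this level. For polynomially bounded variables, such as kernel sums, this changes moments by less than every power of $n$.

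Rosenthal's inequality [10] states that, for independent centred $V_i$ and $p\ge2$,
$$E\Big|\sum V_i\Big|^p\le C_p\Big\{\Big(\sum EV_i^2\Big)^{p/2}+\sum E|V_i|^p\Big\}.$$
Let $\varphi$ be bounded, possibly depending on $M$, and zero outside a set of $F$-measure $O(b)$, where $1/n\le b\le1$. The inequality and the formula for the mean give
$$\int\varphi\,d(F_n-F)=O_*\big(\sqrt{b/n}+bn^{-1/2}\log n\big).\tag{3}$$
In particular, for $F\in\mathcal F_3$,
$$S=J_0+O_*(m^{-1/2}),\qquad E_yS=J_0+O(\epsilon)\ \text{ for bounded }y.\tag{4}$$

**Lemma 1.** Let $F\in\mathcal F_4$ and $b\in\{\eta,\beta\}$. Uniformly over intervals $Q$ of length $b$ near $\theta$,
$$\sup_Q|\hat f_b^{(j)}-f_b^{(j)}|=O_*(\sigma_j(b))\quad(j\le3),\qquad \theta(\hat F_b)-\theta(F_b)=O_*(n^{-1/2}\log n).$$
Consequently $J_j(\hat F_b)-J_j(F_b)=O_*(\sigma_j(b))$ for $j\le2$. These bounds persist when both distributions are convolved with $k_\eta$. Off a negligible event, $\hat F_\eta\in\mathcal G$ and $\hat F_\beta\in\mathcal F_4$, with fixed constants.

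*Proof.* By (3), the first bound holds pointwise for $j\le4$. Now use $\sup_Q|\psi|\le|\psi(x_0)|+\int_Q|\psi'|$, with $x_0\in Q$.

Next, $|\theta(\hat F_b)-M|\le ab$, because $\hat F_b(M-ab)<q\le\hat F_b(M+ab)$. Covering a neighbourhood of $\theta$ by $O(1/b)$ intervals and using (1) gives the class memberships. In particular $\hat f_b$ is bounded below there. Since $\hat F_b-F_b=O_*(n^{-1/2}\log n)$ pointwise by (3), the quantile bound follows.

Finally, convolution averages translates, which preserves the pointwise and supremum $L^p$ bounds just used. ∎

## 3. The key lemma

Call a statistic *$w$-local* if it is a function of the offsets $X_{(i)}-M$ censored at $\pm w$. The statistic $S$ is $2a\xi$-local. The function $s\mapsto\hat F_b(M+s)$ on $|s|\le2ab$ is $3ab$-local, and hence so is $J(\hat F_b)$. Likewise $J((\hat F_\beta)_\eta)$ is $3a(\beta+\eta)$-local.

**Lemma 2.** Let $F\in\mathcal F_3$, let $z$ be bounded and let $w\to0$. There is a statistic $\dot\ell$ with the following properties.

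1. $E_z\dot\ell^2=O(w)$, and $E_z(\dot\ell Y)=\partial_yE_yY|_{y=z}$ for bounded $w$-local $Y$.
2. Suppose $W_0,W_1$ are $w$-local, $W_0-z=O_*(m^{-1/2})$, and $W_1-W_0=O_*(v)$ with $v\lesssim m^{-1/2}$. Then, for every $\kappa>0$,
$$P(Z\le W_1)-P(Z\le W_0)=E_z\int_{W_0}^{W_1}\gamma(y)\{1+(y-z)\dot\ell\}\,dy+O(n^\kappa vw/m).$$

*Proof.* Let $\pi_y=e^{\ell_y}$ be the joint density of the $n-1$ independent censored offsets under $P_y$. Dots denote derivatives in $y$.

A right offset has density $f(x+s)/(1-F(x))$ on $0<s<w$, a set of probability $O(w)$. There the first two $x$-derivatives of its log-density are $O(1)$. It also has an atom at $w$, of mass $(1-F(x+w))/(1-F(x))$. The first two $x$-derivatives of the logarithm of this mass are $O(w)$. Left offsets behave in the same way.

Each $y$-derivative contributes a factor $n^{-1/2}$, and the individual scores are independent and centred. So, for bounded $y$,
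$$E_y\dot\ell_y^2=O(w),\qquad \int|\ddot\pi_y|=E_y|\ddot\ell_y+\dot\ell_y^2|=O(w).$$
Taking $\dot\ell=\dot\ell_z$ proves the first claim.

Truncation preserves locality, so we may assume $|W_i-z|\le\delta\lesssim n^{\kappa/3}m^{-1/2}$ and $|W_1-W_0|\le n^{\kappa/3}v$, with $\kappa$ small. By Fubini's theorem, the difference of probabilities is the integral of $\int_{W_0}^{W_1}\gamma(y)\pi_y\,dy$ over the offsets. In this range,
$$|\pi_y-\pi_z-(y-z)\dot\pi_z|\le\delta\int_{z-\delta}^{z+\delta}|\ddot\pi_s|\,ds .$$
The resulting error is $O(n^{\kappa/3}v\,\delta^2w)$. ∎

**Corollary 3.** Let $F\in\mathcal F_3$, $z=\tau/J_0$ and $2a\xi\le w\to0$. Let $t_0,t_1$ be $w$-local, with $t_0=\tau+O_*(\epsilon)$ and $Y=t_1-t_0=O_*(v)$, where $v\lesssim\epsilon$. Then
$$P(T\le t_1)-P(T\le t_0)=B'(\tau)E_zY+O\big(|\mathrm{Cov}_z(S,Y)|+v\epsilon+v\sqrt{w/m}\big).$$
In particular, this difference is $O(v)$.

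*Proof.* Apply Lemma 2 with $W_i=t_i/S$. The score term and the remainder are $O(v\sqrt{w/m})$. The remaining integral is $Y\chi(S)+O_*(v\epsilon)$, where $\chi(s)=\gamma(\tau/s)/s$. With $\mu=E_zS$, (4) gives
$$\chi(S)=\chi(\mu)+\chi'(\mu)(S-\mu)+O_*(1/m),\qquad \chi(\mu)=B'(\tau)+O(\epsilon).$$
Multiply by $Y$ and take expectations. ∎

## 4. The law of the root

We need only the form of the dependence of $K_F$ on $F$.

**Proposition 4.** There are tame $A_0,A_1,A_2$ such that, for $F\in\mathcal G$ and bounded $t$,
$$K_F(t)=B(t)+\Psi(t,J)+O(\rho),$$
$$\Psi(t,J)=\epsilon A_0(t,J_0)+n^{-1/2}J_1A_1(t,J_0)+\omega^2A_2(t,J).\tag{5}$$

*Proof.* Apply Lemma 2 with $W_0=z=t/J_0$, $W_1=t/S$, $v=m^{-1/2}$ and $w=2a\xi$. The remainder is $O(n^{\kappa-1}m^{-1/2})=O(\rho)$. So
$$K_F(t)=\Gamma(z)+E_z\chi_0(S)+E_z\{\dot\ell\chi_1(S)\}+O(\rho),\qquad \chi_i(s)=\int_z^{t/s}(y-z)^i\gamma(y)\,dy.\tag{6}$$

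We first record the cumulants of $S$ under $P_y$. Put $p_-=F(x)$, $p_+=1-F(x)$ and $H_l^\pm=\int_0^ah(s)^lf(x\pm\xi s)\,ds$. A left or right summand of $mS$ has $l$th moment $\xi H_l^\pm/p_\pm$. Hence, for $l\ge2$, the $l$th cumulant of $S$ is $m^{1-l}$ times a polynomial in the $H_i^\pm/p_\pm$ with bounded coefficients. Also
$$E_yS-J_0=\frac{h(0)}m+\sum_\pm(\lambda_\pm-1)H_1^\pm+(H_1^++H_1^--J_0).\tag{7}$$

In $\zeta$, $p_\pm$ and $H_l^\pm$, replace $F$ by its cubic Taylor polynomial at $\theta$. For bounded $y$, this changes these functions and their first $y$-derivatives by $O(\omega^3/\eta)=O(\rho)$. The same therefore holds for $\Gamma$ and for the cumulants.

Let $\mathcal A$ be the ring of tame functions of $(y,J_0,\omega J_1,\omega^2J_2)$. Let $\mathcal I$ be the ideal generated by $\epsilon$, $n^{-1/2}J_1$ and $\omega^2J_2$. Both are closed under $\partial_y$ and under the substitution $y=t/J_0$.

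After the replacement, $\Gamma$, $1/p_\pm$ and $H_l^\pm$ lie in $\mathcal A$. The ideal $\mathcal I$ contains $1/m$, $\lambda_\pm-1$ and $\zeta(y)-J_0y$. By the symmetry of $h$, it also contains the last bracket of (7), which has become
$$n^{-1/2}J_1y+\tfrac12J_2(y^2/n+\xi^2).$$
Thus $\mathcal I$ contains every cumulant of $S-J_0$. It therefore contains every moment $\mu_l(y)=E_y(S-J_0)^l$, $l\ge1$, and its derivative $\mu_l'$. By the integral form of the mean value theorem, it also contains $\Gamma(z)-B(t)$.

Now expand the replaced functions $\chi_i$ to degree four about $J_0$, where they vanish. The remainder is $O_*(m^{-5/2})$, so (6) becomes
$$K_F(t)=\Gamma(z)+\sum_{l=1}^4\frac{\chi_0^{(l)}(J_0)\,\mu_l(z)+\chi_1^{(l)}(J_0)\,\mu_l'(z)}{l!}+O(\rho).$$
The coefficients $\chi_i^{(l)}(J_0)$ lie in $\mathcal A$. Hence $K_F(t)-B(t)$ is within $O(\rho)$ of an element of $\mathcal I$.

Finally, Taylor's formula writes each element of $\mathcal A$ as $C_0(t,J_0)+\omega J_1C_1(t,J_0)+\omega^2C_2(t,J)$, with tame $C_i$. Since $\epsilon\omega\lesssim n^{-1/2}\le\omega$, each element of $\mathcal I$ has the form (5). ∎

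Let $c_0(F)$ and $c_1(F)$ be the derivatives in $J_0$ and $J_1$, at $(\tau,J(F))$, of the sum of the first two terms of (5). Thus $c_0$ is $\epsilon$ times a tame function of $(J_0,J_1)$, and $c_1=n^{-1/2}A_1(\tau,J_0)$.

## 5. One bootstrap

**Proposition 5.** There are tame $A_3,A_4$ such that, for $F\in\mathcal F_4$ and $|u-\alpha|\le\epsilon$,
$$L_F(u)=u+d(F)+e(F)+O(\rho),$$
where
$$d(F)=\Psi(\tau,J(F))-\Psi(\tau,J(F_\eta)),\qquad e(F)=\Big(\frac1{n\eta}+\frac\epsilon{\sqrt n}\Big)A_3(J_0,J_1)+\frac{A_4(J)}n .$$
Both $d$ and $e$ are $O(\epsilon\eta)$.

*Proof.* **Step 1: a local critical value.** Put $\bar J=J(F_\eta)$ and $\hat J=J(\hat F_\eta)$. Define $t$ and $\hat t=\hat t(u)$ as the solutions near $\tau$ of
$$B(t)+\Psi(t,\bar J)=u=B(\hat t)+\Psi(\hat t,\hat J).$$
The $t$-derivative of $B+\Psi$ is $B'+O(\epsilon)$. So, off a negligible event, both solutions exist, equal $\tau+O(\epsilon)$, and are Lipschitz in $u$. The statistic $\hat t$ is $3a\eta$-local.

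Apply Proposition 4 to $\hat F_\eta$. Off a negligible event, and simultaneously for all $|u-\alpha|\le\epsilon$,
$$T\le\hat t(u)-C\rho\ \Rightarrow\ U<u,\qquad T>\hat t(u)+C\rho\ \Rightarrow\ U>u.\tag{8}$$

**Step 2: linearization.** Put $x'=M+\theta(F_\eta)-\theta=M+O(\eta^2)$. The difference $\hat F_\eta(x')-F_n(M)$ is the empirical mean of a bounded function supported within $O(\eta)$ of $M$. By (3), it equals $F_\eta(x')-F(M)+O_*(\sqrt{\eta/n})$.

The function $s\mapsto F_\eta(\theta(F_\eta)+s)-F(\theta+s)$ vanishes at $0$ and has derivative $O(\eta^2)$. Also $F_n(M)=q+O(1/n)$. Hence $\hat F_\eta(x')-q=O_*(\sqrt{\eta/n})$. By Lemma 1, $\theta(\hat F_\eta)-x'$ has the same order. So, for $j=0,1$,
$$\hat J_j-\bar J_j=N_j+O_*(\sqrt{\eta/n}),\qquad N_j:=\hat f_\eta^{(j)}(x')-\bar J_j=O_*(\sigma_j).$$

The first two terms of (5) are affine in $J_1$. Therefore Lemma 1 and (2) give
$$\Psi(t,\hat J)-\Psi(t,\bar J)=\sum_{j=0}^1c_j(\hat J_j-\bar J_j)+O_*\big(\epsilon\sigma_1(\sigma_0+\eta^2+\epsilon)+\omega^2\sigma_2\big).$$
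The remainder is $O_*(\rho)$, by (1) and the identity $\sigma_1\eta^2=\sqrt{\eta/n}$. By the mean value theorem, the left side equals $-(B'(\tau)+O(\epsilon))(\hat t-t)$. Thus
$$B'(\tau)(\hat t-t)=-c_0N_0-c_1N_1+O_*(\rho).$$

**Step 3: the key lemma.** Apply Corollary 3 with $t_0=t$, $t_1=\hat t\pm C\rho$, $w=3a\eta$ and $v=\epsilon\sigma_0+n^{-1/2}\sigma_1+\rho$. Its three error terms are $O(\rho)$:

- By independence, $\mathrm{Cov}_z(S,N_j)$ is a sum of $n-1$ terms of size $O(\xi/(mn\eta^{j+1}))$, so it is $O(\sigma_0\sigma_j)$. Also $\epsilon\sigma_0\sigma_1\lesssim\rho$.
- $v\epsilon\lesssim\epsilon^2\eta+\rho$.
- $v\sqrt{\eta/m}\le\epsilon(nm)^{-1/2}+(n\eta\sqrt m)^{-1}+\rho$, and $\epsilon(nm)^{-1/2}\le\epsilon^2\eta+(n\eta m)^{-1}$.

With (8), this gives
$$L_F(u)=K_F(t)-c_0E_zN_0-c_1E_zN_1+O(\rho).\tag{9}$$
Moreover,
$$K_F(t)=u+\Psi(t,J)-\Psi(t,\bar J)+O(\rho)=u+d(F)+O(\rho),$$
since replacing $t$ by $\tau$ costs $O(\epsilon^2\eta)$.

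**Step 4: two means.** Under $P_z$ we have $M=x=\theta+\tau/(J_0\sqrt n)$ and
$$\lambda_-=1-\frac{\tau}{q\sqrt n}+O(1/n),\qquad \lambda_+=1+\frac{\tau}{(1-q)\sqrt n}+O(1/n).$$
For $j=0,1$, integrating by parts when $j=1$,
$$E_z\hat f_\eta^{(j)}(x')=\int k_\eta(x'-s)\lambda(s)f^{(j)}(s)\,ds+j(\lambda_+-\lambda_-)f(x)k_\eta(x'-x)+\frac{k_\eta^{(j)}(x'-x)}n .$$
Recall that $x'-x=O(\eta^2)$ and $k'(0)=0$. So the kernel has mass $\frac12+O(\eta)$ on each side of $x$, and $k_\eta(x'-x)=k(0)/\eta+O(\eta)$. The last term is $O(1/(n\eta))$, which is $O(\eta/\sqrt n)$. Finally, $f_\eta^{(j)}(x')-\bar J_j=(x-\theta)(J_{j+1}+O(\eta))$. Hence
$$E_zN_j=\frac\tau{\sqrt n}\Big\{\frac{J_{j+1}}{J_0}+\frac{(q-\frac12)J_j+jk(0)J_0/\eta}{q(1-q)}\Big\}+O\Big(\frac\eta{\sqrt n}\Big).$$
Substitution in (9) gives the stated form of $e$. The bounds on $d$ and $e$ follow from (1) and (2). ∎

## 6. Two bootstraps: proof of (a) and (b)

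**A formula for $d$.** Taylor's formula with integral remainder gives a fixed probability density $\tilde k$ on $[-a,a]$ such that, for $C^2$ functions $\psi$,
$$(\psi*k_\eta-\psi)(x)=\tfrac12\eta^2\int\psi''(x+\eta s)\tilde k(s)\,ds.$$
Let $G\in\mathcal F_4$. Then $G_\eta=G+\frac12\eta^2g'+O(\eta^4)$ near $\theta(G)$, so
$$\theta(G_\eta)-\theta(G)=-\tfrac12\eta^2J_1(G)/J_0(G)+O(\eta^4).$$
It follows that $J_j(G_\eta)-J_j(G)=\frac12\eta^2D_j(G)+O(\eta^4)$ for $j=0,1$, where
$$D_j(G)=\int g^{(j+2)}(\theta(G_\eta)+\eta s)\,\tilde k(s)\,ds-\frac{J_{j+1}(G)J_1(G)}{J_0(G)} .$$
Therefore
$$d(G)=-\frac{\eta^2}2\sum_{j=0}^1c_j(G)D_j(G)+\omega^2\{A_2(\tau,J(G))-A_2(\tau,J(G_\eta))\}+O(\epsilon\eta^4).\tag{10}$$

**Proof of (a).** Lemma 1 and the bound $f_\beta^{(4)}=O(1/\beta)$ give $D_j(\hat F_\beta)-D_j(F_\beta)=O_*(s_{j+2})$. So (10) and Lemma 1 yield
$$d(\hat F_\beta)-d(F_\beta)=O_*\big(\epsilon\eta^2s_2+n^{-1/2}\eta^2s_3+\omega^2s_2+\epsilon\eta^4\big)=O_*(\rho').$$
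By (1), (2) and Lemma 1, the components of $J(\hat F_\beta)-J$ are $O_*(\beta^2)$, $O_*(\beta^2)$ and $O_*(\beta)$. Since $\beta/n\le\beta^2/(n\eta)+\eta/n$, we also have $e(\hat F_\beta)-e(F)=O_*(\rho')$. Thus
$$Y=\rho+|d(\hat F_\beta)-d(F_\beta)|+|e(\hat F_\beta)-e(F)|$$
is $O_*(\rho')$. It is also $3a(\beta+\eta)$-local.

Apply Proposition 5 to $\hat F_\beta$. Off a negligible event, $\hat u=\alpha-d(\hat F_\beta)-e(\hat F_\beta)+O(\rho)$. Hence
$$|\hat u-u_0|\le CY,\qquad u_0:=\alpha-d(F_\beta)-e(F),$$
and both $\hat u$ and $u_0$ lie within $\epsilon$ of $\alpha$.

By (8) and the Lipschitz property of $\hat t$, the events $\{U<\hat u\}$ and $\{U\le u_0\}$ both lie between the two events $\{T\le\hat t(u_0)\pm C'Y\}$, up to a negligible event. By Corollary 3, their probabilities differ by $O(\rho')$. Proposition 5, now applied to $F$, gives
$$P(\theta\notin I)=L_F(u_0)+O(\rho')=\alpha+d(F)-d(F_\beta)+O(\rho').\tag{11}$$
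By Proposition 4, $d(F)-d(F_\beta)=\mathcal E(F)+O(\rho)$. This proves (a) with remainder $O(\rho')$.

**Proof of (b).** Let $F\in\mathcal F_6$. Passing from $F$ to $F_\beta$ changes $D_j$ by $O(\beta^2)$ and $c_j$ by $O(\epsilon\beta^2)$. Also $J(G_\eta)-J(G)=O(\eta^2)$ for $G=F$ and $G=F_\beta$. By (10) and (11), the coverage error is $O(\rho'+\epsilon\eta^2\beta^2+\omega^2\eta^2)$.

**Comparison with $R$.** To finish both parts, we check that $\rho'+\epsilon\eta^2\beta^2+\omega^2\eta^2\lesssim R$. Substitute $\epsilon^i\lesssim m^{-i}+n^{-i/2}+\xi^{2i}$ and $\omega^i\lesssim\xi^i+n^{-i/2}$. Each resulting term is at most a term of $R$, or at most one of
$$\eta/m^2,\qquad \xi^2\eta^2,\qquad \xi^3/\eta,\qquad \xi^2s_2 .$$
The first three are bounded by geometric means of terms of $R$:
$$\frac\eta{m^2}=(m^{-5/2})^{1/2}(\eta^2m^{-3/2})^{1/2},\qquad \xi^2\eta^2\le(n\xi^5)^{1/3}\big(\eta^2\sqrt{\xi/n}\big)^{2/3},\qquad \frac{\xi^3}\eta\le(n\xi^5)^{1/3}(\xi^2\sigma_2)^{2/3}.$$
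The fourth is at most $\xi^2\sigma_2$ if $\beta\ge\eta$, and at most $n\xi^5$ if $\xi\ge n^{-1/3}$. In the remaining case $\xi^2\le n^{-2/3}\le\beta/\sqrt n$, so $\xi^2s_2\le\beta^2s_3/\sqrt n\le\eta^2s_3/\sqrt n$. This completes (a) and (b). ∎

## 7. The counterexample: proof of (c)

Here $\epsilon$ and $\omega$ both have order $n^{-1/2}$. We need the value of one coefficient, $A_1$.

The score term in (6) is $O(\sqrt\xi/m)=o(n^{-1/2})$. So, for any fixed smooth law,
$$K_F(\tau)=\Gamma(z)+\chi_0'(J_0)\mu_1(z)+\tfrac12\chi_0''(J_0)\mu_2(z)+o(n^{-1/2}).$$
To this accuracy, $J_1$ enters in two places. It contributes $\frac12n^{-1/2}B'(\tau)J_1z^2$ to $\Gamma(z)$. By (7), it contributes $n^{-1/2}J_1z$ to $\mu_1(z)$, whose multiplier is $\chi_0'(J_0)=-B'(\tau)z+o(1)$. Comparing two laws with $J_0=1$ and different values of $J_1$ gives
$$A_1(\tau,1)=-\tfrac12B'(\tau)\tau^2+o(1).$$
This has a strictly negative limit, since $\alpha\ne\frac12$.

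Now let $F(x)=q+x+|x|^\nu$ near $0$. Then $\theta=0$, $J=(1,0,0)$ and $f'''(x)=C_\nu|x|^{\nu-4}$ with $C_\nu>0$. In $D_j(F)$ and $D_j(F_\beta)$, all derivatives are evaluated at points of size $O(\beta^2+\eta)=o(\beta)$. Uniformly at such points,
$$f_\beta'''\sim C_\nu\beta^{\nu-4}\int|s|^{\nu-4}k(s)\,ds,$$
while $f'$, $f''$, $f'''$, $f_\beta'$ and $f_\beta''$ are all $o(\beta^{\nu-4})$.

Hence $D_1(F_\beta)\sim C'\beta^{\nu-4}$ with $C'>0$, while $D_0(F_\beta)$, $D_0(F)$ and $D_1(F)$ are $o(\beta^{\nu-4})$. The $A_2$ terms in (10) are $O(\eta/n)=O(\rho)$. So (10) and (11) give, for some $C>0$,
$$P(\theta\in I)=1-\alpha+(C+o(1))\,n^{-1/2}\eta^2\beta^{\nu-4}+O(n^{-58/57}).$$
Finally, $n^{-1/2}\eta^2\beta^{\nu-4}=n^{-(53+12\nu)/114}$, which dominates the remainder when $\nu<21/4$. ∎
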